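\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tr}{\operatorname{tr}}

\title{Information in diffusive lattice gases based on two snapshots in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a lattice gas forgets its initial configuration. For every finite range exclusion process on $\Z^d$ with positive rates that is reversible for the Bernoulli measures, gradient or not, the mutual information per site between the times $0$ and $t$ is asymptotic to $\frac12\zeta(1+\frac d2)(8\pi t)^{-d/2}(\det D)^{-1/2}$, where $D$ is the diffusion matrix. This is the value predicted by linear fluctuating hydrodynamics. It is also the specific relative entropy at time $t$ of the process started from a typical configuration. The proof combines a multiscale entropy inequality with a coupling of the density field to the stochastic heat equation that is uniform in space. We also obtain a minimax lower bound for estimating the diffusivity from snapshots, and an estimator that attains it for simple exclusion.
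\end{abstract}

\noindent\emph{AMS subject classification:} Primary 60K35; secondary 94A17, 62M05.\\
\emph{Keywords:} Exclusion process, fluctuating hydrodynamics, long-time tails, mutual information, optimal rate of convergence.

\section{Introduction}

Lattice gases are the basic microscopic models of diffusion. On large scales their density fluctuations solve a linear stochastic partial differential equation, and this Gaussian description is often used to compute entropies. An entropy, however, depends on all microscopic degrees of freedom, about which a central limit theorem says nothing. We examine this issue for the exclusion process with speed change $(\eta_t)_{t\ge0}$ on $\{0,1\}^{\Z^d}$, which has generator
\begin{equation}\label{eq:gen}
Lf(\xi)=\sum_b c_b(\xi)\big(f(\xi^b)-f(\xi)\big).
\end{equation}
Here $b$ runs through the nearest neighbour bonds and $\xi^b$ is obtained by exchanging the two occupation variables of $b$. The process starts from a reversible Bernoulli measure $\nu$. The quantity of interest is the mutual information per site $h(t)$ between $\eta_0$ and $\eta_t$. Equivalently, $h(t)$ is the entropy per site which the process started from a $\nu$-typical configuration still lacks at time $t$.

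The corresponding problem for variances is well understood. The decay $t^{-d/2}$ for local functions is due to Bertini and Zegarlinski \cite{BZ} for simple exclusion and to Janvresse, Landim, Quastel and Yau \cite{JLQY} for zero range processes. Cancrini, Cesi and Roberto \cite{CCR} obtained it for Kawasaki dynamics up to an arbitrarily small loss in the exponent. For the model \eqref{eq:gen}, the exact asymptotics were recently found by Gu and Yang \cite{GY}.

Much less is known for entropies. Bertini, Cancrini and Posta \cite{BCP} bound the Ornstein distance to equilibrium for simple exclusion with translation invariant initial laws and deduce that the specific relative entropy vanishes. Liu, Zhou and Chen \cite{LZC} study the entropy deficit in dimension one by simulations and a cluster expansion, which captures the scaling but not the prefactor. Gaussian formulas for entropies of lattice gases have been proposed for steady states by Derrida, Lebowitz and Speer \cite{DLS} and by Kobashi and Saito \cite{KS}. Such formulas cannot be taken for granted: Hauser et al.\ \cite{Hauser} report a conditional mutual information that decays algebraically in the Gaussian theory but exponentially in the exclusion process.

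For $h(t)$ the Gaussian prediction is explicit. If $D$ is the diffusion matrix, the Fourier mode $k$ of the density has autocorrelation $e^{-tk\cdot Dk}$, so that one expects
\begin{equation}\label{eq:kappa}
h(t)\approx-\frac12\int_{\R^d}\log\big(1-e^{-2tk\cdot Dk}\big)\frac{dk}{(2\pi)^d}=\kappa\,t^{-d/2},\qquad
\kappa:=\frac{\zeta(1+d/2)}{2(8\pi)^{d/2}\sqrt{\det D}}.
\end{equation}
To our knowledge, this has remained unproved for every interacting model, including simple exclusion in $d=1$. We show the following.
\begin{enumerate}[(i)]
\item The prediction \eqref{eq:kappa} is correct in all dimensions and at all densities, without a gradient condition or attractiveness.
\item Particle counts in boxes of side $\varepsilon\sqrt t$ carry all but a fraction $O(\varepsilon^2)$ of the information. A single exchange in the initial configuration changes the law at time $t$ by order $t^{-d/4-1/2}$ in root mean square Hellinger distance.
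\item From $T+1$ snapshots at lag $\Delta$ on a torus of side $N$, the diffusivity cannot be estimated at a faster rate than $(TN^d\Delta^{-d/2})^{-1/2}$. For simple exclusion this rate is attained if $1\le\Delta\ll N^2$.
\end{enumerate}
Mutual information is lower semicontinuous, so the lower bound in (i) follows from the known fluctuation theory. The difficulty is the upper bound. The snapshot $\eta_t$ has entropy of order $t^{d/2}$ in each box of side $\sqrt t$, and we must identify the part of order one which depends on $\eta_0$, in infinitely many boxes at once.

We first use the entropy production to discard everything except coarsely rounded particle counts. The first step of this reduction is a two-scale decomposition in the spirit of \cite{GOVW}; the rounding is handled by a multiscale inequality. The rounded counts have bounded entropy, so a coupling in mean square suffices to replace them by Gaussian variables. This coupling is built from the corrector of the non-gradient method \cite{Var,FUY} and from Meyer's time change of counting processes \cite{Meyer}.

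Section~\ref{sec:prop} defines the model and gives a priori bounds. The coupling and the main theorem are stated in Section~\ref{sec:limit}. Section~\ref{sec:est} contains the estimator and Section~\ref{sec:low} the lower bound. Proofs are given in Section~\ref{sec:proofs}, except for the multiscale inequality, which is proved in the appendix.

\section{Properties of the process}\label{sec:prop}

Let $\tau_x$ be the shift by $x\in\Z^d$, let $b_i=\{0,e_i\}$ for $i=1,\dots,d$, and write $\nabla_bf(\xi)=f(\xi^b)-f(\xi)$. Throughout we assume that
\[
c_{x+b_i}=\tau_xc_i,\quad\text{where $c_i\ge1$ is a local function not depending on $\xi(0),\xi(e_i)$.}
\]
Simple exclusion is the case $c_i\equiv1$. Fix $\rho\in(0,1)$, put $\chi=\rho(1-\rho)$, and let $\nu$ be the Bernoulli product measure of density $\rho$. It is reversible, and we always take $\eta_0\sim\nu$. The transition kernel is $P_t$ and the Dirichlet form is $\cE(f,g)=\frac12\sum_b\nu(c_b\nabla_bf\nabla_bg)$, with $\cE(f)=\cE(f,f)$. The letters $C,c$ and the symbols $\lesssim,\asymp$ refer to positive constants depending only on $d$, $\rho$ and the rates, unless stated otherwise.

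For a local function $F$ with values in $\R^d$ set
\begin{equation}\label{eq:DF}
\Psi_i:=e_i\big(\xi(0)-\xi(e_i)\big)+\sum_y\nabla_{b_i}\tau_yF,\qquad
D_F:=\frac1{2\chi}\sum_{i=1}^d\nu\big(c_i\Psi_i\Psi_i^\top\big).
\end{equation}
The diffusion matrix is the positive definite matrix with $p\cdot Dp=\inf_Fp\cdot D_Fp$ for all $p\in\R^d$, see \cite{FUY}. We have $D_F\ge D$, and the $k$-th diagonal entry of $D_F$ involves only the $k$-th component of $F$. Hence $\|D_F-D\|$ can be made arbitrarily small. Let $G_s=e^{s\nabla\cdot D\nabla}$ be the heat semigroup on $L^2(\R^d)$.

For an integer $\ell\ge1$ and $\phi\in L^2(\R^d)$, let $\phi^{(\ell)}(x)$ be the average of $\phi$ over $\ell^{-1}(x+[0,1)^d)$. The fluctuation field is
\[
X(\phi):=\ell^{-d/2}\sum_x\phi^{(\ell)}(x)\big(\xi(x)-\rho\big),\qquad X_s(\phi):=X(\phi)(\eta_{s\ell^2}).
\]
By Jensen's inequality,
\begin{equation}\label{eq:varX}
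\nu\big(X(\phi)^2\big)\le\chi\|\phi\|^2.
\end{equation}
From the fluctuation theory we need only the convergence of the two-point function.

\begin{prop}[Funaki \cite{Funaki}; Gu and Yang \cite{GY}]\label{prop:two}
For $s\ge0$ and $\phi,\psi\in L^2(\R^d)$,
\[
\lim_{\ell\to\infty}\E\big[X_s(\phi)X_0(\psi)\big]=\chi\langle G_s\phi,\psi\rangle .
\]
\end{prop}
For smooth test functions this is the covariance of the Ornstein--Uhlenbeck limit in \cite{Funaki}. It also follows from the comparison in \cite{GY} of $P_t$ with a constant rate exclusion semigroup, applied to linear functions. The extension to $L^2(\R^d)$ is immediate from \eqref{eq:varX}.

We write $H$ for Shannon entropy, $I$ for mutual information and $\cH^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ for the squared Hellinger distance. Since $\nu$ is a product measure, the relative entropy $\mathrm{KL}(P_t(\xi,\cdot)|_\Lambda\,\|\,\nu|_\Lambda)$ is superadditive in the finite set $\Lambda$. Its mean is $I(\eta_0;\eta_t|_\Lambda)$. Thus, along cubes,
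\begin{equation}\label{eq:h}
h(t):=\lim_{\Lambda\uparrow\Z^d}\frac{I(\eta_0;\eta_t|_\Lambda)}{|\Lambda|}=\sup_\Lambda\frac{I(\eta_0;\eta_t|_\Lambda)}{|\Lambda|}.
\end{equation}
By the superadditive ergodic theorem \cite{AK}, $h(t)$ is the specific relative entropy of $P_t(\xi,\cdot)$ with respect to $\nu$ for $\nu$-almost every $\xi$. The effect of one exchange is measured by
\[
\sigma(t):=\sum_{i=1}^d\int\cH^2\big(P_t(\xi,\cdot),P_t(\xi^{b_i},\cdot)\big)\,\nu(d\xi).
\]
By data processing, $\sigma$ is non-increasing. Moreover, $(\eta_0,\eta_t)$ and $(\eta_t,\eta_0)$ have the same law and $\nu$ is invariant under exchanges. Therefore
\begin{equation}\label{eq:sym}
\sigma(t)=\sum_{i=1}^d\cH^2\big(\Law(\eta_0,\eta_t),\Law(\eta_0,\eta_t^{b_i})\big).
\end{equation}

We also consider the process on the torus $(\Z/N\Z)^d$, where $N$ is a power of two exceeding twice the range of the rates. There we define $\sigma_N$ in the same way, and we put $J_N(t):=I(\eta_0;\eta_t\mid S)$, where $S$ is the conserved number of particles.

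\begin{prop}\label{prop:apriori}
For all $t>0$:
\begin{enumerate}[(i)]
\item $J_N(t)\le CN^dt^{-d/2}$ uniformly in $N$.
\item $h$ is non-increasing, $h(t)\le Ct^{-d/2}$ and $c\,h(t)^{1+2/d}\le\sigma(t)\le Ct^{-d/2-1}$.
\end{enumerate}
\end{prop}

\section{Limit theorems for the density field and the information}\label{sec:limit}

Convergence in law controls finitely many test functions at a time. To compare entropies per unit volume we need one coupling that is accurate everywhere in space. Write $\phi_j=\phi(\cdot-j)$ for $j\in\Z^d$.

\begin{prop}\label{prop:coupling}
Let $\beta,\gamma>0$ and $\phi\in L^2(\R^d)$. For all sufficiently large $\ell$ there is, on an extension of the probability space, a centered Gaussian field $(Z_j)_{j\in\Z^d}$ which is independent of $\eta_0$ and satisfies
\[
\E[Z_iZ_j]=\chi\langle\phi_i,(1-G_{2\beta})\phi_j\rangle,\qquad
\sup_{j\in\Z^d}\big\|X_\beta(\phi_j)-X_0(G_\beta\phi_j)-Z_j\big\|_{L^2(\P)}\le\gamma .
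\]
\end{prop}

The field $Z$ is the stochastic convolution in the solution of the stochastic heat equation with conservative noise. Together with the entropy inequality of Lemma~\ref{lem:static}, the coupling yields our main result.

\begin{thm}\label{thm:main}
For every $d\ge1$ and $\rho\in(0,1)$,
\[
\lim_{t\to\infty}t^{d/2}h(t)=\frac{\zeta(1+d/2)}{2(8\pi)^{d/2}\sqrt{\det D}} .
\]
\end{thm}

\begin{rem}
The rates and the density enter only through $\det D$. For simple exclusion $D$ is the identity, and for instance $h(t)\sim\pi/(96t)$ in $d=2$ at every density. By \cite{GY}, the variance of $\E[\eta_t(0)\mid\eta_0]$ is asymptotic to $\chi(8\pi t)^{-d/2}(\det D)^{-1/2}$. Divided by $2\chi$, this is only the first term of the zeta series. A quadratic approximation of the entropy therefore gives the wrong constant.
\end{rem}

For $\ell\ge1$ and a power of two $M$, we use the notation
\begin{equation}\label{eq:blocks}
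\cJ=\{0,\dots,M-1\}^d,\quad n=M^d,\quad B_j=\ell j+\{0,\dots,\ell-1\}^d,\quad\Lambda=\bigcup_{j\in\cJ}B_j .
\end{equation}

\begin{cor}\label{cor:main}
Let $t\ge1$. Then $\sigma(t)\asymp t^{-d/2-1}$. Moreover, if $Y=(Y_j)_{j\in\cJ}$ are the particle numbers of $\eta_t$ in the blocks $B_j$, then
\[
|\Lambda|^{-1}I(\eta_0;\eta_t|_\Lambda\mid Y)\le C\,\frac{\ell^2}{t}\,h(t).
\]
\end{cor}

Our results concern Bernoulli measures and typical initial configurations. General Gibbs measures and prescribed initial configurations are not covered.

\section{Parameter estimation}\label{sec:est}

Consider the process on the torus with generator $\theta L$, where $\theta\in\Theta=[\theta_-,\theta_+]$ is unknown and $0<\theta_-<\theta_+$. Its diffusion matrix is $\theta D$. We observe $\eta_{i\Delta}$ for $i=0,\dots,T$, where $T\ge1$, and write
\[
r:=1\wedge\big(TN^d\Delta^{-d/2}\big)^{-1/2}.
\]
In this section and the next, constants may depend on $\Theta$.

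For simple exclusion, $\E_\theta[\eta_\Delta\mid\eta_0]=e^{\theta\Delta\mathcal L}\eta_0$ with the discrete Laplacian $\mathcal L$. Let $\Pi$ be the spectral projection of $-\mathcal L$ onto $[1/(4\Delta),1/\Delta]$. We use the martingale estimating function
\[
\Xi(\vartheta):=\sum_{i=0}^{T-1}\big\langle\Pi\eta_{i\Delta},\,\eta_{(i+1)\Delta}-e^{\vartheta\Delta\mathcal L}\eta_{i\Delta}\big\rangle,\qquad
\hat\theta\in\operatorname*{arg\,min}_{\vartheta\in\Theta}|\Xi(\vartheta)|.
\]

\begin{prop}\label{prop:est}
Let $c_i\equiv1$. If $\Delta\ge1$ and $N^2/\Delta\to\infty$, then $\hat\theta-\theta=O_P(r)$ uniformly in $\theta\in\Theta$ and $T\ge1$.
\end{prop}

\section{Lower bounds}\label{sec:low}

The rate $r$ cannot be improved, whatever the jump rates are.

\begin{thm}\label{thm:low}
There is $c>0$ such that for all $N,T,\Delta$
\[
\inf_{\tilde\theta}\sup_{\theta\in\Theta}\P_\theta\big(|\tilde\theta-\theta|\ge cr\big)\ge\tfrac14,
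\]
where the infimum is over all estimators based on $(\eta_{i\Delta})_{0\le i\le T}$.
\end{thm}

For $d=1$ and $T\Delta=N^2$ we have $r=T^{-3/4}$, regardless of the number of particles. This rate was found for the stochastic heat equation by Hildebrandt and Trabs \cite[Section~5]{HT}. As in their proof, we bound the Fisher information in a direction which preserves the invariant law and then apply a two-point argument. Since there is no explicit likelihood here, we bound the Fisher information by the dissipated entropy. Inequalities of this type appear in stochastic thermodynamics, see Nishiyama and Hasegawa \cite{NH}.

\begin{prop}\label{prop:fisher}
Let $p_t$ be the transition probabilities of $L$ on the torus. For $t>0$,
\[
\mathcal I_N(t):=\sum_{\xi}\nu(\xi)\sum_{\xi':\,p_t(\xi,\xi')>0}\frac{(\partial_tp_t(\xi,\xi'))^2}{p_t(\xi,\xi')}\le\frac{2J_N(t/2)}{t^2}\le CN^dt^{-d/2-2}.
\]
\end{prop}

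\section{Proofs of the main results}\label{sec:proofs}

We use the graphical construction of the process, see \cite{Lig} for background. Each bond carries a Poisson clock of rate $\max_i\|c_i\|_\infty$, and a ring at $b$ is accepted with probability proportional to $c_b$.

\subsection{Proofs for the limit theorems}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
We will construct an $\R^d$-valued white noise $W$ on $[0,\beta]\times\R^d$ with covariance matrix $2\chi D$, independent of $\eta_0$, and set
\[
Z_j:=\int_0^\beta\!\!\int\nabla G_{\beta-s}\phi_j(y)\cdot W(ds,dy).
\]
This field has the required covariance. All three terms in the asserted bound are linear in $\phi$ with norm at most $\sqrt\chi\|\phi\|$, so we may assume $\phi\in C_c^\infty(\R^d)$. The construction will be stationary under integer translations, so it suffices to consider $j=0$. Constants may depend on $\phi$ and $\beta$. Fix $\varepsilon\in(0,1)$ and a $\nu$-centered local function $F$ with $\|D_F-D\|\le\varepsilon^2$.

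\emph{Step 1.} We identify the gradient of the semigroup. Put $A=-\ell^2L$, $\cE_\ell=\ell^2\cE$ and
\[
u_s:=e^{-sA}X(\phi),\qquad w_s:=X(G_s\phi)+\ell^{-d/2-1}\sum_x\nabla G_s\phi(x/\ell)\cdot\tau_xF .
\]
Proposition~\ref{prop:two} gives $\|u_\beta-X(G_\beta\phi)\|_{L^2(\nu)}\to0$, by expanding the square. For Schwartz functions $\psi$, the functions $z\mapsto\nu(X(\psi)e^{-zA}X(\phi))$ are analytic and uniformly bounded on $\{\operatorname{Re}z>0\}$. By Vitali's theorem their derivatives converge as well:
\begin{equation}\label{eq:der}
\nu\big(X(\psi)\,Au_s\big)\longrightarrow\chi\langle\nabla\psi,D\nabla G_s\phi\rangle,\qquad s>0 .
\end{equation}
We have $\|w_s-X(G_s\phi)\|_{L^2(\nu)}=O(1/\ell)$ and $\|Au_s\|_{L^2(\nu)}\le C/s$. Hence \eqref{eq:der} shows that both $\cE_\ell(u_s)=\nu(X(\phi)Au_{2s})$ and $\cE_\ell(u_s,w_s)=\nu(w_sAu_s)$ converge to $\chi\langle\nabla G_s\phi,D\nabla G_s\phi\rangle$. By Taylor's formula, uniformly in $s\le\beta$,
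\begin{equation}\label{eq:gradw}
\nabla_{x+b_i}w_s=\ell^{-d/2-1}\Big(\nabla G_s\phi(x/\ell)\cdot\tau_x\Psi_i+O\big(\ell^{-1}(1+|x/\ell|)^{-d}\big)\Big),
\end{equation}
where the implied constant depends on $F$. Thus $\cE_\ell(w_s)\to\chi\langle\nabla G_s\phi,D_F\nabla G_s\phi\rangle$. Both $\cE_\ell(w_s)$ and $\cE_\ell(u_s)\le\cE_\ell(u_0)$ are bounded, and dominated convergence yields
\begin{equation}\label{eq:energy}
\lim_{\ell\to\infty}\int_0^\beta\cE_\ell(u_s-w_s)\,ds=\chi\int_0^\beta\langle\nabla G_s\phi,(D_F-D)\nabla G_s\phi\rangle\,ds\le C\varepsilon^2 .
\end{equation}

\emph{Step 2.} We pass to a stochastic integral with a piecewise constant test function. Let $\cN_b(s)$ be the number of accepted rings at $b$ up to time $s\ell^2$, and let $\tilde\cN_b$ be its compensated version. Since $X(\phi)$ is local,
\[
X_\beta(\phi)-u_\beta(\eta_0)=\sum_b\int_0^\beta\nabla_bu_{\beta-s}(\eta_{s\ell^2-})\,d\tilde\cN_b(s).
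\]
For $v\colon[0,\beta]\times\R^d\to\R^d$ define
\[
\mathcal M(v):=\ell^{-d/2-1}\sum_{x,i}\int_0^\beta v(s,x/\ell)\cdot\tau_x\Psi_i(\eta_{s\ell^2-})\,d\tilde\cN_{x+b_i}(s),
\]
and from now on let $v(s,y)=\nabla G_{\beta-s}\phi(y)$. For an integer $m$, partition $(0,\beta]\times\R^d$ into cells $\cC$, each the product of a time interval of length $\beta/m$ and a cube $m^{-1}(z+[0,1)^d)$, $z\in\Z^d$. Choose $m$ and a function $\bar v$, constant on cells and of bounded support, such that $\|v-\bar v\|_{L^2}\le\varepsilon$. By the It\^o isometry and stationarity,
\[
\lim_{\ell\to\infty}\E\big[\mathcal M(v-\bar v)^2\big]=2\chi\iint(v-\bar v)\cdot D_F(v-\bar v)\le C\varepsilon^2 .
\]
The same isometry, \eqref{eq:gradw} and \eqref{eq:energy} therefore give
\begin{equation}\label{eq:step2}
\limsup_{\ell\to\infty}\big\|X_\beta(\phi)-X_0(G_\beta\phi)-\mathcal M(\bar v)\big\|_{L^2(\P)}\le C\varepsilon .
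\end{equation}

The functions $\Psi_i$ take finitely many values $a\in\R^d$. For $\iota=(\cC,a)$, let $\cN_\iota$ count the accepted rings at bonds $x+b_i$ and times $s\ell^2$ for which $(s,x/\ell)\in\cC$ and $\tau_x\Psi_i(\eta_{s\ell^2-})=a$. Let $\hat\cN_\iota$ be its compensator. Then
\begin{equation}\label{eq:cells}
\mathcal M(\bar v)=\ell^{-d/2-1}\sum_{\iota=(\cC,a)}(\bar v_\cC\cdot a)\big(\cN_\iota(\beta)-\hat\cN_\iota(\beta)\big),
\end{equation}
where the number of non-zero terms is bounded independently of $\ell$. The variable $\hat\cN_\iota(\beta)$ is $\ell^2$ times the time integral of a sum of shifts of the local function $R_a=\sum_ic_i\1_{\{\Psi_i=a\}}$. At each fixed time this sum has variance $O(\ell^d)$. Consequently,
\begin{equation}\label{eq:lln}
\E\big|\hat\cN_\iota(\beta)-\alpha_\iota\big|=o(\ell^{d+2}),\qquad\alpha_\iota:=\ell^{d+2}|\cC|\,\nu(R_a).
\end{equation}

\emph{Step 3.} We replace the counts by independent Poisson variables. Let $T_\iota$ be the minimum of $\beta$ and the first time at which the continuous process $\hat\cN_\iota$ reaches $\alpha_\iota$. With additional independent unit rate Poisson processes $\mathcal P_\iota$, set
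\[
\cN'_\iota:=\cN_\iota(T_\iota)+\mathcal P_\iota\big(\alpha_\iota-\hat\cN_\iota(T_\iota)\big).
\]
The processes $\cN_\iota$ have no common jumps. For any finite family $z_\iota\in(0,1]$, the process
\[
s\longmapsto\prod_\iota z_\iota^{\cN_\iota(s\wedge T_\iota)}\exp\big((1-z_\iota)\hat\cN_\iota(s\wedge T_\iota)\big)
\]
is thus a bounded martingale. Integrating out the $\mathcal P_\iota$ first, we obtain
\[
\E\Big[\prod_\iota z_\iota^{\cN'_\iota}\,\Big|\,\eta_0\Big]=\prod_\iota e^{-(1-z_\iota)\alpha_\iota}.
\]
Hence the $\cN'_\iota$ are independent Poisson variables with means $\alpha_\iota$, and they are independent of $\eta_0$. The jumps after $T_\iota$ and the added jumps form orthogonal martingale increments, so that
\begin{equation}\label{eq:pois}
\E\Big[\big(\cN'_\iota-\alpha_\iota-\cN_\iota(\beta)+\hat\cN_\iota(\beta)\big)^2\Big]=\E\big|\hat\cN_\iota(\beta)-\alpha_\iota\big| .
\end{equation}

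\emph{Step 4.} We construct the white noise. Apply the quantile coupling to each $\cN'_\iota$ separately. This gives independent standard normal variables $\mathsf g_\iota$, independent of $\eta_0$, with $\alpha_\iota^{-1/2}(\cN'_\iota-\alpha_\iota)-\mathsf g_\iota\to0$ in $L^2$. By \eqref{eq:DF}, the independent vectors
\[
W_F(\cC):=\sum_aa\sqrt{|\cC|\,\nu(R_a)}\;\mathsf g_{(\cC,a)}
\]
have covariance $2\chi|\cC|D_F$. Using further independent randomness, extend them to a white noise $W_F$ with covariance matrix $2\chi D_F$. By \eqref{eq:cells}, \eqref{eq:lln} and \eqref{eq:pois}, we have $\mathcal M(\bar v)-\int\bar v\cdot dW_F\to0$ in $L^2$. Finally, put $W=D^{1/2}D_F^{-1/2}W_F$. Then $\|\int\bar v\cdot dW_F-Z_0\|_{L^2(\P)}\le C\varepsilon$. In view of \eqref{eq:step2}, it remains to choose $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\beta\ge1$ and let $t=\beta\ell^2$ and $\phi=\1_{[0,1)^d}$. We use the notation \eqref{eq:blocks}. Let $Y_j$ be the number of particles of $\eta_t$ in $B_j$ and $S=\sum_{j\in\cJ}Y_j$. Then $X_\beta(\phi_j)=\ell^{-d/2}(Y_j-\rho\ell^d)$. Since the $\phi_j$ are orthonormal, the matrix
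\[
\Gamma:=\big(\langle\phi_i,G_{2\beta}\phi_j\rangle\big)_{i,j\in\cJ}
\]
has eigenvalues in $(0,1)$.

\emph{Step 1.} We evaluate the Gaussian information
\[
\mathcal G(M,\beta):=-\frac1{2n}\log\det(1-\Gamma)=\sum_{k\ge1}\frac{\tr\Gamma^k}{2kn}.
\]
Let $g_s$ be the kernel of $G_s$, so that $\max g_s=g_s(0)=(4\pi s)^{-d/2}(\det D)^{-1/2}$. For a unit vector $\psi$, Jensen's inequality gives $\langle\psi,G_{2\beta}\psi\rangle^k\le\langle\psi,G_{2k\beta}\psi\rangle$. Summing over an eigenbasis of $\Gamma$ in the span of the $\phi_j$, we find
\[
\tr\Gamma^k\le\sum_{j\in\cJ}\langle\phi_j,G_{2k\beta}\phi_j\rangle\le n\,g_{2k\beta}(0),
\qquad\text{hence}\qquad
\mathcal G(M,\beta)\le\kappa\beta^{-d/2}.
\]
Conversely, the entries $\Gamma_{ij}$ are non-negative and depend only on $i-j$. Defining them for all $i,j\in\Z^d$, we get
\[
\liminf_{M\to\infty}\frac{\tr\Gamma^k}n\ge\sum_{j_2,\dots,j_k\in\Z^d}\Gamma_{0j_2}\Gamma_{j_2j_3}\cdots\Gamma_{j_k0}.
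\]
As $\beta\to\infty$, we have $\beta^{d/2}\Gamma_{ij}=g_2((i-j)/\sqrt\beta)+o(1)$ uniformly in $i,j$. By Fatou's lemma for Riemann sums, the right-hand side is at least $\beta^{-d/2}(g_{2k}(0)-o(1))$. Summation over $k$ yields
\begin{equation}\label{eq:gauss}
\liminf_{\beta\to\infty}\beta^{d/2}\liminf_{M\to\infty}\mathcal G(M,\beta)\ge\kappa .
\end{equation}

\emph{Step 2.} We prove the lower bound. Let $m_j=X_0(G_\beta\phi_j)$ for $j\in\cJ$. By \eqref{eq:h} and data processing,
\[
n\ell^dh(t)\ge I\big((m_j)_{j\in\cJ};(X_\beta(\phi_j))_{j\in\cJ}\big).
\]
Keep $M$ fixed and let $\ell\to\infty$. By the central limit theorem and Proposition~\ref{prop:coupling}, this pair of vectors converges in law to $(\bar m,\bar m+Z)$. Here $\bar m$ and $Z$ are independent centered Gaussian vectors with covariances $\chi\Gamma$ and $\chi(1-\Gamma)$. Mutual information is lower semicontinuous under weak convergence, so $\liminf_\ell\ell^dh(\beta\ell^2)\ge\mathcal G(M,\beta)$. The monotonicity of $h$ and \eqref{eq:gauss} imply $\liminf_{t\to\infty}t^{d/2}h(t)\ge\kappa$.

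\emph{Step 3.} We reduce the upper bound to rounded counts. By \eqref{eq:sym}, Lemma~\ref{lem:static} applies to $U=\eta_0$ and $\xi=\eta_t|_\Lambda$ with $\sigma=\sigma(t)$. Proposition~\ref{prop:apriori} shows that
\[
\bar\sigma=\ell^{d+2}\sigma(t)\le C\beta^{-d/2-1}\le C.
\]
Fix $\delta>0$ and a power of two $K\le M$. Let $q=\lceil\delta\ell^{d/2}\rceil$ and $Q_j=\lfloor(Y_j+o_j)/q\rfloor$ for $j\in\cJ\setminus K\Z^d$, with offsets $o_j$ chosen below. The chain rule and Lemma~\ref{lem:static} give
\begin{align}
I(\eta_0;\eta_t|_\Lambda)&\le I(\eta_0;Q)+H(S)+I(\eta_0;Y\mid Q,S)+I(\eta_0;\eta_t|_\Lambda\mid Y)\notag\\
&\le I(\eta_0;Q)+\log(|\Lambda|+1)+Cn\Big((\delta+\ell^{-d/2})K+\frac{\log(2K)}{K^d}+\beta^{-d/2-1}\Big).\label{eq:reduce}
\end{align}

\emph{Step 4.} We bound $I(\eta_0;Q)$. Fix $\gamma>0$, take $\ell$ large and let $Z$ be the field from Proposition~\ref{prop:coupling}. Put
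\[
Y'_j:=\rho\ell^d+\ell^{d/2}(m_j+Z_j),\qquad Q'_j:=\lfloor(Y'_j+o_j)/q\rfloor .
\]
For $y,y'\in\R$, the average of $|\lfloor(y+o)/q\rfloor-\lfloor(y'+o)/q\rfloor|$ over $o\in[0,q)$ equals $|y-y'|/q$. We can therefore choose deterministic offsets such that $\E|Q_j-Q_j'|\le\gamma/\delta$. An integer-valued variable with absolute mean at most $x$ has entropy at most $\omega(x)$, for a function $\omega$ with $\omega(x)\to0$ as $x\to0$; this follows by comparison with a two-sided geometric law. Hence
\[
I(\eta_0;Q)\le I(\eta_0;Q')+H(Q\mid Q')\le I(\eta_0;m+Z)+n\,\omega(\gamma/\delta),
\]
where $m$ and $Z$ are indexed by $\cJ$. The vector $m$ is a function of $\eta_0$, and $Z$ is independent of $\eta_0$. So $I(\eta_0;m+Z)$ is the difference of the differential entropies of $m+Z$ and $Z$. By \eqref{eq:varX}, the covariance of $m$ is at most $\chi\Gamma$. Thus the covariance of $m+Z$ is at most $\chi$ times the identity. Since Gaussian laws maximize entropy for a given covariance,
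\[
I(\eta_0;m+Z)\le-\tfrac12\log\det(1-\Gamma)\le n\kappa\beta^{-d/2}.
\]

\emph{Step 5.} Insert these bounds into \eqref{eq:reduce} and divide by $n$. The required size of $\ell$ does not depend on $M$, so we may let $M\to\infty$ first. Then let $\ell\to\infty$, $\gamma\to0$, $\delta\to0$ and $K\to\infty$, in this order. We obtain
\[
\limsup_{\ell\to\infty}\,(\beta\ell^2)^{d/2}h(\beta\ell^2)\le\kappa+C/\beta .
\]
By monotonicity, the same bound holds for $\limsup_{t\to\infty}t^{d/2}h(t)$. Letting $\beta\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main} and monotonicity, $h(t)\asymp t^{-d/2}$ for $t\ge1$. The first claim now follows from Proposition~\ref{prop:apriori}(ii), and the second from Lemma~\ref{lem:static}(i).
\end{proof}

\subsection{Proof for the estimator}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
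The eigenvalue of $-\mathcal L$ at frequency $k\in(-N/2,N/2]^d$ lies between $\frac4{\pi^2}|2\pi k/N|^2$ and $|2\pi k/N|^2$. Hence $n_*:=\operatorname{rank}\Pi\asymp N^d\Delta^{-d/2}\to\infty$. Since $\Pi$ annihilates constants and $\sum_{x,y}\Pi_{xy}^2=n_*$, the quadratic form $\|\Pi\xi\|^2$ has mean $\chi n_*$ and variance $O(n_*)$ under $\nu$.

For a fixed function $\psi$ put $\psi_s=e^{\theta(\Delta-s)\mathcal L}\psi$. From any initial configuration, $\langle\psi_s,\eta_s\rangle$ is a martingale on $[0,\Delta]$. Its predictable quadratic variation is at most
\[
\theta\int_0^\Delta\langle\psi_s,-\mathcal L\psi_s\rangle\,ds\le\tfrac12\|\psi\|^2.
\]
The summands of $\Xi(\theta)$ are martingale differences, so $\E_\theta[\Xi(\theta)^2]\le\chi Tn_*/2$. On the other hand,
\[
\Xi'(\vartheta)\ge\tfrac14e^{-\theta_+}\sum_{i<T}\|\Pi\eta_{i\Delta}\|^2\qquad\text{for all }\vartheta\in\Theta .
\]
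The last sum has mean $\chi Tn_*$ and, by stationarity, variance $O(T^2n_*)$. It therefore exceeds $\chi Tn_*/2$ with probability $1-O(1/n_*)$. On this event, $|\Xi(\hat\theta)-\Xi(\theta)|\le2|\Xi(\theta)|$ implies
\[
|\hat\theta-\theta|\lesssim\frac{|\Xi(\theta)|}{Tn_*}=O_P\big((Tn_*)^{-1/2}\big).\qedhere
\]
\end{proof}

\subsection{Proofs of the lower bounds}

On the torus let $f^\xi_t=p_t(\xi,\cdot)/\nu$. We have $J_N(t)=\sum_\xi\nu(\xi)\nu(f_t^\xi\log f_t^\xi)-H(S)$. Differentiating and using $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, we obtain
\begin{equation}\label{eq:diss}
-J_N'(t)\ge4\sum_\xi\nu(\xi)\,\cE\Big(\sqrt{f_t^\xi}\Big)\ge2N^d\sigma_N(t).
\end{equation}
The second inequality uses $c_b\ge1$ and \eqref{eq:sym}.

\begin{proof}[Proof of Proposition~\ref{prop:fisher}]
Fix $\xi$ and write $f_s=f_s^\xi$. Let $g=\partial_t\log p_t(\xi,\cdot)$ on the support of $p_t(\xi,\cdot)$ and $g=0$ elsewhere. Denote by $\mathcal I^\xi$ the variance of $g$ under $p_t(\xi,\cdot)$, and put $u_s=P_{t-s}g$. For every $s\in(0,t)$,
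\[
\mathcal I^\xi=(LP_tg)(\xi)=-\cE(f_s,u_s).
\]
Write $\nabla_bf_s=\nabla_b\sqrt{f_s}\,\big(\sqrt{f_s}+\sqrt{f_s(\cdot^b)}\big)$. The Cauchy--Schwarz inequality and reversibility give
\[
\cE(f_s,u_s)^2\le2\,\cE\big(\sqrt{f_s}\big)\sum_b\nu\big(c_bf_s(\nabla_bu_s)^2\big).
\]
The integral of the last sum over $[0,t]$ is the expected quadratic variation of the martingale $u_s(\eta_s)$ started from $\xi$, which equals $\mathcal I^\xi$. Integrating over $s\in[t/2,t]$, we conclude that
\[
\Big(\frac t2\,\mathcal I^\xi\Big)^2\le2\,\mathcal I^\xi\int_{t/2}^t\cE\big(\sqrt{f_s}\big)\,ds .
\]
Now divide by $\mathcal I^\xi$, average over $\xi$, and apply \eqref{eq:diss} and Proposition~\ref{prop:apriori}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The law of $\eta_0$ does not depend on $\theta$. By the Markov property and stationarity, the Fisher information of the sample is $T\Delta^2\mathcal I_N(\theta\Delta)$. By Proposition~\ref{prop:fisher} it is at most $Cr^{-2}$ on $\Theta$. The squared Hellinger distance between the laws at $\theta$ and $\theta'$ is at most $|\theta-\theta'|^2/4$ times the supremum of the Fisher information \cite[Theorem~I.7.6]{IH}. For $\theta=\theta_-$ and $\theta'=\theta_-+2cr$ with $c$ small, the total variation distance is therefore at most $1/2$. Every test between these two laws then has an error probability of at least $1/4$, which proves the claim.
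\end{proof}

\subsection{Proofs for Section~\ref{sec:prop}}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
$(i)$ We derive a differential inequality of Nash type. Let $j(t)=N^{-d}J_N(t)\le\log2$. Apply Lemma~\ref{lem:static} on the torus with $U=\eta_0$, $\xi=\eta_t$ and a power of two $\ell\le N$. Since $J_N=I(\eta_0;Y\mid S)+I(\eta_0;\eta_t\mid Y)$, and since the first term vanishes for $\ell=N$,
\begin{equation}\label{eq:nash}
j\le C_1\big(\ell^2\sigma_N+\ell^{-d}\1_{\{\ell<N\}}\big).
\end{equation}
If $j>0$, let $\ell$ be the smallest power of two with $C_1\ell^{-d}\le j/2$, or $\ell=N$ if that is smaller. Then $\ell\lesssim j^{-1/d}$ and $j\le2C_1\ell^2\sigma_N$, so $\sigma_N\ge cj^{1+2/d}$. By \eqref{eq:diss} we get $-j'\ge2cj^{1+2/d}$, and integration gives $j(t)\le Ct^{-d/2}$.

$(ii)$ Since $\sigma_N$ is non-increasing, \eqref{eq:diss} also yields $t\sigma_N(t)\le j(t/2)\le Ct^{-d/2}$. To pass to $\Z^d$, identify the torus with a cube $\Lambda$. Run the torus process $\eta^N$ and the infinite process with the same initial values and the same clocks inside $\Lambda$. By finite speed of propagation, for fixed $t$,
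\[
\P\big(\eta^N_t(x)\ne\eta_t(x)\big)\to0\quad\text{as }\operatorname{dist}(x,\Lambda^c)\to\infty,\quad\text{uniformly in }N .
\]
Consequently,
\[
\big|H(\eta_t^N\mid\eta_0)-H(\eta_t|_\Lambda\mid\eta_0)\big|\le\sum_{x\in\Lambda}H\big(\1_{\{\eta_t^N(x)\ne\eta_t(x)\}}\big)=o(N^d).
\]
Both $\eta^N_t$ and $\eta_t|_\Lambda$ have law $\nu|_\Lambda$, and $H(S)=O(\log N)$. Hence $N^{-d}J_N(t)\to h(t)$, which proves the claims on $h$. The joint laws at times $0$ and $t$ converge locally, so \eqref{eq:sym} and the lower semicontinuity of the Hellinger distance give $\sigma(t)\le\liminf_N\sigma_N(t)\le Ct^{-d/2-1}$.

Finally, apply Lemma~\ref{lem:static} to $U=\eta_0$ and $\xi=\eta_t|_\Lambda$ on $\Z^d$, and let $M\to\infty$. This gives $h\le C_1(\ell^2\sigma+\ell^{-d})$ for every $\ell$. Choosing $\ell$ as after \eqref{eq:nash} yields $\sigma\ge ch^{1+2/d}$.
\end{proof}

\appendix
\section{Auxiliary results}

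We use the logarithmic Sobolev inequality for simple exclusion \cite{Yau,CMR}. If $\mu$ is the uniform law on the configurations with a given number of particles in a cube $B$ of side $\ell$, then
\begin{equation}\label{eq:lsi}
\Ent_\mu(g^2)\le C\ell^2\sum_{b\subset B}\mu\big((\nabla_bg)^2\big),
\end{equation}
where $C$ depends only on $d$. The following lemma involves no dynamics. We keep the notation \eqref{eq:blocks}.

\begin{lem}\label{lem:static}
Let $\xi\sim\nu|_\Lambda$, and let $U$ be a random variable with values in a standard Borel space such that
\[
\cH^2\big(\Law(U,\xi),\Law(U,\xi^b)\big)\le\sigma\qquad\text{for all bonds }b\subset\Lambda .
\]
Put $Y_j=\sum_{x\in B_j}\xi(x)$, $S=\sum_{j\in\cJ}Y_j$ and $\bar\sigma=\ell^{d+2}\sigma$. Then:
\begin{enumerate}[(i)]
\item $I(U;\xi\mid Y)\le Cn\bar\sigma$.
\item $I(U;Y\mid S)\le Cn\log(2+\bar\sigma)$.
\item Let $K\le M$ be a power of two, $q\ge1$ an integer and $o_j\in\R$. For $Q=(\lfloor(Y_j+o_j)/q\rfloor)_{j\in\cJ\setminus K\Z^d}$,
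\[
I(U;Y\mid Q,S)\le Cn\Big(q\ell^{-d/2}\big(1+K\sqrt{\bar\sigma}\big)+K^{-d}\log\big(2+K^2\bar\sigma\big)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_u$ be the density of $\xi$ given $U=u$ with respect to $\nu$. The assumption reads $\E\,\nu((\nabla_b\sqrt{f_U})^2)\le\sigma$, and $I(U;\xi\mid Y)=\E\,\nu(\Ent_{\nu(\cdot|Y)}f_U)$. The measure $\nu(\cdot\mid Y)$ is a product over the blocks of measures satisfying \eqref{eq:lsi}. Tensorization gives $I(U;\xi\mid Y)\le C\ell^2|\Lambda|\sigma$, which is $(i)$. Part $(ii)$ is the case $K=1$ of $(iii)$ with $Q$ empty, for which the first term of the bound does not arise below. It remains to prove $(iii)$.

\emph{Step 1.} We bound the effect of moving one particle between two blocks. Let $\mathsf e_j$ be the unit vectors of $\Z^\cJ$. We claim that for $j\ne j'$ and measurable $g$ with $|g|\le1$,
\begin{equation}\label{eq:shift}
\big|\E g(U,Y+\mathsf e_j-\mathsf e_{j'})-\E g(U,Y)\big|\le C\ell^{-d/2}\big(1+|j-j'|\sqrt{\bar\sigma}\big).
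\end{equation}
Let $x\in B_j$ and $x'\in B_{j'}$. Their transposition is a product of at most $C\ell|j-j'|$ exchanges along bonds of $\Lambda$. Each exchange is a bijection and moves $\Law(U,\xi)$ by at most $2\sqrt\sigma$ in $L^1$. By the triangle inequality, the transposition moves it by at most $C\ell|j-j'|\sqrt\sigma$. Testing with $g(U,Y)\,\xi(x)(1-\xi(x'))$ gives
\[
\Big|\E\big[g(U,Y+\mathsf e_j-\mathsf e_{j'})\,\xi(x')(1-\xi(x))\big]-\E\big[g(U,Y)\,\xi(x)(1-\xi(x'))\big]\Big|\le C\ell|j-j'|\sqrt\sigma .
\]
Now average over $x$ and $x'$. The weights become $\ell^{-d}Y_{j'}(1-\ell^{-d}Y_j)$ and $\ell^{-d}Y_j(1-\ell^{-d}Y_{j'})$, and both are within $C\ell^{-d/2}$ of $\chi$ in $L^1$. Dividing by $\chi$ proves \eqref{eq:shift}.

\emph{Step 2.} We change coordinates so that such a move affects only one variable. For $j\in\cJ\setminus\{0\}$, let $s(j)$ be the largest power of two with $j\in s(j)\Z^d$. Put
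\[
R(j):=\max\big(K,2s(j)\big),\qquad\pi(j):=R(j)\lfloor j/R(j)\rfloor ,
\]
where the integer part is taken coordinatewise. Then $\pi(j)\in K\Z^d$ and $|j-\pi(j)|\le CR(j)$. Moreover, either $\pi(j)=0$ or $s(\pi(j))>s(j)$. Thus $\pi$ is the parent map of a tree on $\cJ$ rooted at $0$, in which all elements of $\cJ_1:=\cJ\setminus K\Z^d$ are leaves. Write $\cJ_2:=(\cJ\cap K\Z^d)\setminus\{0\}$.

Let $V_j$ be the sum of the $Y_i$ over $j$ and its descendants. The map $Y\mapsto V$ is a bijection of $\Z^\cJ$ with $V_0=S$ and $V_j=Y_j$ on $\cJ_1$. Adding $\mathsf e_j-\mathsf e_{\pi(j)}$ to $Y$ amounts to adding $\mathsf e_j$ to $V$. Let $p_j$ be the conditional probability mass function of $V_j$ given $U$ and $V_{-j}=(V_i)_{i\ne j}$. By \eqref{eq:shift},
\begin{equation}\label{eq:eps}
\varepsilon_j:=\E\sum_{v\in\Z}|p_j(v+1)-p_j(v)|\le C\ell^{-d/2}\big(1+R(j)\sqrt{\bar\sigma}\big).
\end{equation}

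\emph{Step 3.} We bound the conditional entropies from below. By the chain rule, and since conditioning reduces entropy,
\[
H(Y\mid Q,S,U)\ge\sum_{j\ne0}H(V_j\mid V_{-j},Q,U).
\]
For $j\in\cJ_2$, the vector $Q$ is a function of $V_{-j}$. Any law $p$ on $\Z$ has entropy at least $-\log\max p$, and $\max p\le\sum_v|p(v+1)-p(v)|$. By Jensen's inequality, the $j$-th term is at least $-\log\varepsilon_j$.

For $j\in\cJ_1$, the additional conditioning on $Q$ restricts $V_j$ to one of the intervals $A$ in a partition of $\Z$ into intervals of $q$ integers. Since $\log x\le x-1$,
\[
p(A)\big(\log q-H(p(\cdot\mid A))\big)\le q\max_Ap-p(A)\le q\sum_{v,v+1\in A}|p(v+1)-p(v)| .
\]
Summing over $A$ and taking expectations, the $j$-th term is at least $\log q-q\varepsilon_j$.

\emph{Step 4.} Each binomial variable $Y_j$ has entropy at most $\log\ell^{d/2}+C$, and $Y_0$ is determined by $S$ and the other counts. Hence
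\[
H(Y\mid Q,S)\le|\cJ_1|\log q+|\cJ_2|\big(\log\ell^{d/2}+C\big).
\]
Subtracting the bound of Step~3, we obtain
\[
I(U;Y\mid Q,S)\le q\sum_{j\in\cJ_1}\varepsilon_j+\sum_{j\in\cJ_2}\big(C+\log(\ell^{d/2}\varepsilon_j)\big).
\]
On $\cJ_1$ we have $R(j)=K$. For each $a\ge0$, at most $n(2^aK)^{-d}$ elements of $\cJ_2$ have $R(j)=2^{a+1}K$. Inserting \eqref{eq:eps} and summing over $a$ proves $(iii)$.
\end{proof}

\end{document}
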